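\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\begin{document}

\title{Global solutions and blow-up for a radiative and reactive gas with self-gravitation and general kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Global classical solutions are obtained for the free boundary problem of a one-dimensional viscous, radiative and reactive gas with heat conductivity of order $1+\theta^q$, for every $q\ge0$ and every Arrhenius exponent $\beta\ge0$. Earlier results require $\beta<q+9$. In fact the reaction rate $\phi(\rho,\theta)$ may grow arbitrarily fast when $q<3$, and $\log(1+\phi)=o(\theta^4)$ suffices for every $q$. Solutions whose temperature blows up in finite time show that both thresholds are optimal.
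\end{abstract}

\section{Introduction}

We consider a slab $y_0(t)<y<y_1(t)$ of viscous gas which radiates, burns, and moves under its own gravity. Its density $\rho$, velocity $u$, temperature $\theta$ and reactant fraction $z$ obey
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\rho_t+(\rho u)_y=0,\\
&\rho(u_t+uu_y)=(-p+\mu u_y)_y-\rho U_y,\\
&\rho(e_t+ue_y)=(\kappa\theta_y)_y+(-p+\mu u_y)u_y+\lambda\rho\phi z^m,\\
&\rho(z_t+uz_y)=(d\rho z_y)_y-\rho\phi z^m.
\end{aligned}\right.
\end{equation}
Here $U_{yy}=G\rho$, with $U=0$ at both ends. The ends move with the gas, are impermeable to heat and reactant, and carry the stress $-p_e$. The pressure and internal energy are
\begin{equation}\label{state}
p=R\rho\theta+\frac a3\theta^4,\qquad e=C_v\theta+\frac{a\theta^4}{\rho}.
\end{equation}
The constants $\mu,d,\lambda,G,R,C_v,a$ are positive, and $m\ge1$. The conductivity $\kappa$ is comparable to $1+\theta^q$ for some $q\ge0$. The usual reaction rate is the Arrhenius law
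\begin{equation}\label{arrh}
\phi=K\rho^{m-1}\theta^\beta\exp(-A/\theta),\qquad K,A>0,\quad\beta\ge0.
\end{equation}

Large solutions of such models were studied by Ducomet \cite{Du} and by Ducomet and Zlotnik \cite{DZ}. For the present free boundary problem, Umehara and Tani proved global existence when $4\le q\le16$, $\beta\le13/2$ in \cite{UT1}, and when $q\ge3$, $\beta<q+9$ in \cite{UT2}. Smaller values of $q$ were reached by Qin, Hu and Wang \cite{QHW}, and by Jiang and Zheng \cite{JZ1}, who treated $q\ge2$, $\beta<q+9$ together with the large-time behavior. The work closest to ours is that of Qin and Yao \cite{QY}, whose theorem covers $q\ge0$, $\beta<q+9$. For fixed walls see \cite{ZZ,JZ2}, and for the Cauchy problem see \cite{LZ}. The last two papers also assume $\beta<q+9$, and we know of no result for \eqref{euler} that removes this restriction.

More is known for the semilinear combustion model, in which the gas is at rest and the diffusivities are constant. Let $L$ be the Lewis number, the ratio of the diffusivity of heat to that of the reactant. For $L\le1$, Martin and Pierre \cite{MP} handled arbitrary rates by comparing the two heat kernels. For $L>1$, Herrero, Lacey and Vel\'azquez \cite{HLV} treated a class of rates containing $\exp\theta$, and gave a linear example which suggests that other rates may cause blow-up. Bounds uniform in time were proved by La, Roquejoffre and Ryzhik \cite{LRR} for subexponential rates, and by Wang \cite{W} for rates up to $\exp(\theta^s)$ with $s<L/(L-1)$.

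Our aim is to find how fast $\phi$ may grow in the full system. We remove the restriction on $\beta$, and we show that $q=3$ separates the conductivities which tolerate every rate from those which do not. The reason is that radiation makes the heat capacity of order $\theta^3$, so that the Lewis number is of order $\theta^{q-3}$.

Instead of estimating $\phi z^m$ by a power of $\theta$, we work at a point where $e$ attains a large maximum $M$. On the length scale $1/M$ the density is nearly constant, and a truncation of $e$ is almost a subsolution of a linear equation. The heat released on this scale is controlled by the equation for $z$. Here we adapt the kernel comparison of \cite{MP}; the exponent that we find for $q=3$ is the counterpart of that in \cite{W}. For blow-up, we prescribe a singular solution and recover the nonlinearity afterwards, as Pierre and Schmitt \cite{PS} did for reaction-diffusion systems. This is possible because $(\rho,\theta)$ can be made to serve as coordinates in space-time.

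Section 2 gives the Lagrangian formulation and the results. Global existence is proved in Section 3 and blow-up in Section 4. Two auxiliary lemmas are left to the Appendix.

\section{Main Results}

Normalize the total mass to one, let $x=\int_{y_0(t)}^y\rho\,dy'$ and $v=1/\rho$, and subtract from $u$ its mean. As in \cite{UT1,QY}, the problem becomes
\begin{subequations}\label{sys}
\begin{align}
&v_t=u_x,\label{s1}\\
&u_t=\sigma_x-G\left(x-\tfrac12\right),\qquad \sigma=-p+\frac{\mu u_x}{v},\label{s2}\\
&e_t=\left(\frac\kappa v\theta_x\right)_x+\sigma u_x+\lambda\phi z^m,\label{s3}\\
&z_t=\left(\frac d{v^2}z_x\right)_x-\phi z^m\label{s4}
\end{align}
\end{subequations}
for $0<x<1$, $t>0$, with
\begin{equation}\label{ibc}
(\sigma,\theta_x,z_x)|_{x=0,1}=(-p_e,0,0),\qquad (v,u,\theta,z)|_{t=0}=(v_0,u_0,\theta_0,z_0).
\end{equation}
We regard $\kappa$ and $\phi$ as functions of $(v,\theta)\in(0,\infty)^2$. Throughout, \eqref{state} holds, $p_e\in\mathbb R$, $\phi\ge0$ is locally Lipschitz, and $\kappa\in C^2$ satisfies
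\begin{equation}\label{kappa}
\underline\kappa(v)(1+\theta^q)\le\kappa(v,\theta)\le\overline\kappa(v)(1+\theta^q),\qquad q\ge0,
\end{equation}
where $\underline\kappa,\overline\kappa$ are positive and continuous and $\underline\kappa$ is nondecreasing. Fix $\alpha\in(0,1)$. Initial data are called \emph{admissible} if
\[
v_0\in C^{1+\alpha}[0,1],\quad u_0,\theta_0,z_0\in C^{2+\alpha}[0,1],\quad v_0,\theta_0>0,\quad0\le z_0\le1,
\]
and they satisfy the boundary conditions. Write $Q_T=(0,1)\times(0,T)$. For a compact interval $I\subset(0,\infty)$, the limiting Lewis number is
\[
L_I=\limsup_{\theta\to\infty}\ \max_{v\in I}\frac{\kappa(v,\theta)}{4ad\,\theta^3}.
\]
Thus $L_I=0$ if $q<3$, and $L_I=\infty$ if $q>3$.

\begin{theorem}\label{thm1}
Suppose that for each compact interval $I\subset(0,\infty)$ one of the following holds, the bounds on $\phi$ being uniform in $v\in I$ as $\theta\to\infty$:
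\begin{itemize}
\item[(i)] $L_I<1$;
\item[(ii)] $1\le L_I<\infty$, and $\log(1+\phi)=O(\theta^s)$ for some $s>0$ with $s(1-1/L_I)<4$;
\item[(iii)] $\log(1+\phi)=o(\theta^4)$.
\end{itemize}
Then for all admissible data, \eqref{sys}--\eqref{ibc} has a unique global solution such that, for every $T>0$,
\[
v,v_x,v_t\in C^{\alpha,\alpha/2}(\overline Q_T),\qquad u,\theta,z\in C^{2+\alpha,1+\alpha/2}(\overline Q_T),
\]
and $v>0$, $\theta>0$, $0\le z\le1$ on $\overline Q_T$. In particular, this holds for the law \eqref{arrh} with any $q\ge0$ and $\beta\ge0$, and for every rate $\phi$ when $q<3$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\kappa\in C^\infty$. In each of the following cases there are a rate $0\le\phi\in C^\infty((0,\infty)^2)$, smooth admissible data and a time $T<\infty$ such that the solution exists on $[0,T)$ and $\theta(\frac12,t)\to\infty$ as $t\uparrow T$.
\begin{itemize}
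\item[(a)] For some $v_*>0$ and all large $\theta$,
\[v_*\kappa(v_*,\theta)>d(C_v+4av_*\theta^3).\]
\item[(b)] $\kappa=k_1(v)+k_2(v)\theta^3$ with $k_1,k_2>0$, and $L=k_2(v_*)/(4ad)>1$ for some $v_*$. Given any $s$ with $s(1-1/L)>4$, one can then take $\phi\le C\exp(\theta^s)$.
\item[(c)] $\kappa=k_1(v)+k_2(v)\theta^q$ with $k_1,k_2>0$ and $q>3$. Given any $\varepsilon>0$, one can then take $\phi\le C\exp(\varepsilon\theta^4)$.
\end{itemize}
\end{theorem}

\begin{remark}
Let $\kappa_1,\kappa_2$ be positive constants. For the conductivity $\kappa=\kappa_1+\kappa_2v\theta^q$ of \cite{UT1}, global existence holds for all rates and all admissible data if and only if $q<3$. For $\kappa=\kappa_1+\kappa_2\theta^q$ it holds if and only if $q<3$, or $q=3$ and $\kappa_2<4ad$. When $\kappa_2=4ad$, apply (a) with $v_*>dC_v/\kappa_1$.
\end{remark}

\begin{remark}
By (c), $o(\theta^4)$ in (iii) cannot be replaced by $\varepsilon\theta^4$. By (b), the exponent in (ii) is optimal, although the endpoint $s(1-1/L_I)=4$ is not decided. The rates in Theorem \ref{thm2} depend on both $v$ and $\theta$; we do not know whether a rate depending on $\theta$ alone can cause blow-up.
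\end{remark}

\begin{remark}
The growth conditions on the derivatives of $\kappa$ imposed in \cite{QY} are not needed.
\end{remark}

As in \cite{UT1,QY}, we rely on the standard local theory, which uses only the local regularity of $\kappa$ and $\phi$. It gives a unique solution in the above class, for a time bounded below in terms of the norms of the data and the minima of $v_0$ and $\theta_0$. Theorem \ref{thm1} is therefore a matter of a priori estimates.

\section{Proof of Theorem \ref{thm1}}

Suppose that the maximal existence time $T$ is finite. In this section $C$ may depend on $T$ and on the solution, but not on $t<T$. We write $\|\cdot\|$ for the norm of $L^2(0,1)$. Since $\int_0^1u\,dx$ is conserved and only derivatives of $u$ occur in the problem, we assume that this mean is zero. Put
\[
f=\phi z^m,\qquad P=p_e+\frac G2x(1-x),\qquad w=\int_0^xu\,dx',
\]
and let $\Gamma_b(x,t)=(4\pi bt)^{-1/2}\exp(-x^2/(4bt))$ for $t>0$, with $\Gamma_b=0$ for $t\le0$. Integration of \eqref{s2} gives
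\begin{gather}
w_t-\frac\mu vw_{xx}=P-p,\qquad w|_{x=0,1}=0,\label{w}\\
\mu\log\frac v{v_0}=w-w_0+\int_0^t(p-P)\,dt'.\label{logv}
\end{gather}
Equation \eqref{s3} and the heat flux can be written as
\begin{gather}
e_\theta\theta_t=\left(\frac\kappa v\theta_x\right)_x-\theta p_\theta u_x+\frac{\mu u_x^2}v+\lambda f,\label{theta}\\
\frac\kappa v\theta_x=D(e_x-a\theta^4v_x),\qquad D=D(v,e):=\frac{\kappa}{ve_\theta}.\label{flux}
\end{gather}
We use the Schauder and $L^n$ estimates of \cite[Ch.~IV]{LSU}. The latter concern $y_t-\cA y_{xx}=F$ with homogeneous Dirichlet or Neumann conditions and compatible $C^2$ data. For $3<n<\infty$ they bound $y$ in $W^{2,1}_n$ by $C_n(1+\|F\|_{L^n})$, provided $\cA$ is uniformly continuous and lies between two positive constants.

The first three lemmas are variants of estimates in \cite{UT1,QY}.

\begin{lemma}\label{L1}
We have $0\le z\le1$, $\iint_{Q_T}f\le1$, and
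\[
\int_0^1(u^2+e+v)\,dx\le C,\qquad\int_0^TV\,dt\le C,\quad\text{where } V=\int_0^1\frac{\kappa\theta_x^2}{v\theta^2}\,dx.
\]
\end{lemma}
\begin{proof}
The first two claims follow from \eqref{s4} by the maximum principle and by integration. Next,
\begin{equation}\label{energy}
\frac d{dt}\int_0^1\left(\frac{u^2}2+e+\lambda z+Pv\right)dx=0.
\end{equation}
This gives the third claim if $p_e>0$; for $p_e\le0$ use also Lemma \ref{LA1}. By \eqref{theta}, the entropy $\mathcal S=C_v\log\theta+R\log v+\frac43av\theta^3$ satisfies $\frac d{dt}\int\mathcal S\,dx\ge V$. Since $\mathcal S\le C(e+v)$, the last claim follows.
\end{proof}

\begin{lemma}\label{L2}
On $Q_T$, the function $v$ is uniformly continuous and takes its values in a compact interval $I\subset(0,\infty)$. Moreover $\theta\ge1/C$, and
\begin{equation}\label{L2e}
\int_0^T\max_xe\,dt+\iint_{Q_T}(p^2+u_x^2)\le C.
\end{equation}
\end{lemma}
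\begin{proof}
As $|w|\le C$ and $p>0$, \eqref{logv} gives $v\ge1/C$. Hence $\kappa\ge1/C$, and
\[
\max_x\theta^2\le C+2V^{1/2}\left(\int_0^1\frac{v\theta^4}\kappa\,dx\right)^{1/2}\le C+CV^{1/2}.
\]
So $\max_xp\in L^1(0,T)$, and \eqref{logv} gives $v\le C$. Now $p$ and $e$ are comparable, and $\int p^2dx\le C\max_xp$. The identity
\begin{equation}\label{kin}
\frac12\frac d{dt}\|u\|^2+\int_0^1\frac{\mu u_x^2}v\,dx=\int_0^1(p-P)u_x\,dx
\end{equation}
completes the proof of \eqref{L2e}.

Since $\|w_x\|\le C$ and $w_t\in L^2(Q_T)$, $w$ is uniformly continuous. So is $\int_0^tp\,dt'$, because it converges uniformly as $t\uparrow T$. By \eqref{logv}, so is $v$. Finally, at a spatial minimum of $\theta$, \eqref{theta} yields $e_\theta\theta_t\ge-v\theta^2p_\theta^2/(4\mu)$. If that minimum is at most $1$, then $\theta_t\ge-C\theta^2$ there. This gives $\theta\ge1/C$.
\end{proof}

\begin{lemma}\label{L3}
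Let $Y(t)=1+\max_{t'\le t}\|v_x(t')\|$. For $t<T$ and $3<n<\infty$,
\[
Y(t)^2\le C+C\int_0^t\max_xe^2\,dt',\qquad\|u_x\|_{L^n(Q_t)}\le C_n\left(1+\|p\|_{L^n(Q_t)}\right).
\]
\end{lemma}
\begin{proof}
Differentiating \eqref{logv}, we find
\begin{equation}\label{vx}
\frac{\mu v_x}v=\frac{\mu v_{0x}}{v_0}+u-u_0+\int_0^t\left(p_\theta\theta_x-\frac{R\theta}{v^2}v_x-P'\right)dt'.
\end{equation}
Here $\|p_\theta\theta_x\|\le CV^{1/2}\max_xe$ and $\max_x\theta\in L^1(0,T)$. The Gronwall and Cauchy--Schwarz inequalities give the first bound. The second is the $L^n$ estimate for \eqref{w}, which applies because $v$ is uniformly continuous.
\end{proof}

The next lemma limits the amount of reactant that can burn near a point. Given $x_0\in[0,1]$, $t_0<T$ and $0<\tau_0\le\min\{1,t_0\}$, set $\tau=t_0-t$ and
\[
J(b)=\int_{t_0-\tau_0}^{t_0}\int_0^1\Gamma_b(x-x_0,\tau)f\,dx\,dt,\qquad b_0=\frac d{v(x_0,t_0)^2}.
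\]

\begin{lemma}\label{L4}
For every $b>0$,
\begin{align}
J(b)&\le C(1+b^{-1})\log\Big(2+\sup_{Q_{t_0}}f\Big).\label{Jb}
\end{align}
For $b=b_0$ we also have
\begin{align}
J(b_0)&\le C\left(1+Y(t_0)^2\sqrt{\tau_0}\right).\label{J0}
\end{align}
\end{lemma}
\begin{proof}
Let $g(z)=z+z^2/2-3/2$, so that $g\le0$, $1\le g'\le2$ and $g''=1$ on $[0,1]$; convex weights of this kind were used in \cite{HY}. Let $c\ge0$, and let $\eta>0$ satisfy $\eta_t+c\eta_{xx}=0$ and $c\eta_x(0,t)\ge0\ge c\eta_x(1,t)$. When $c=0$, any positive Lipschitz $\eta(x)$ is allowed. Integrating by parts and dropping the boundary term $-c[g\eta_x]_0^1\le0$, we get
\[
\frac d{dt}\int g(z)\eta+\int f\eta+\int\frac d{v^2}z_x^2\eta\le\int\left(c-\frac d{v^2}\right)g'(z)z_x\eta_x.
\]
Therefore
\begin{equation}\label{fuel}
\frac d{dt}\int g(z)\eta+\int f\eta\le C\int\left(c-\frac d{v^2}\right)^2\frac{\eta_x^2}\eta.
\end{equation}

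Take first $c=0$ and $\eta=\exp(-|x-x_0|/\sqrt{bh})$, where $h\le\tau_0$. Then
\[
\int_{t_0-h}^{t_0}\int f\eta\le C(1+b^{-1})\sqrt{bh}.
\]
For $h/2\le\tau\le h$ we have $\Gamma_b\le C(bh)^{-1/2}\eta$. Each dyadic interval in $\tau$ thus contributes at most $C(1+b^{-1})$ to $J(b)$. The range $\tau<(2+\sup f)^{-1}$ contributes at most $1$. This proves \eqref{Jb}.

Take next $c=b_0$ and $\eta=\Gamma_{b_0}(x-x_0,\tau)$. By \eqref{L2e}, $\|v(t)-v(t_0)\|\le C\sqrt\tau$. Interpolation gives
\[
|v(x,t)-v(x_0,t_0)|^2\le CY(t_0)^2\left(|x-x_0|+\sqrt\tau\right).
\]
The right side of \eqref{fuel} is then at most $CY(t_0)^2\tau^{-1/2}$, and \eqref{J0} follows.
\end{proof}

We can now prove the main estimate.

\begin{lemma}\label{L5}
The temperature is bounded on $Q_T$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of points $(x_0,t_0)$, with $t_0\to T$, along which
\[
M:=e(x_0,t_0)=\max_{\overline Q_{t_0}}e\to\infty.
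\]
All limits below refer to this sequence. Write $Y=Y(t_0)$. By Lemma \ref{L3}, \eqref{L2e} and dominated convergence,
\[
\frac{Y^2}M\le\frac CM+C\int_0^T\max_xe\cdot\min\Big\{1,\frac{\max_xe}M\Big\}\,dt\to0.
\]
Fix a large number $\Lambda$, on which $C$ will not depend, and put
\[
D_0=M^{(q-3)/4},\qquad\ell=\frac\Lambda M,\qquad\tau_0=\frac{\ell^2}{D_0},\qquad\cA=D\big(v,\max\{e,M/2\}\big).
\]
Then $\tau_0\to0$ and $Y^2\ell\to0$. By \eqref{kappa}, $D_0/C\le\cA\le CD_0$. Let $\cK$ be the backward kernel of Lemma \ref{LA2} for $\cA$, with pole $(x_0,t_0)$. Double integrals below are over $(0,1)\times(t_0-\tau_0,t_0)$.

Let $\chi(e)=(e-M/2)_+^2/M$. On $[0,M]$ we have $\chi\le e$, $0\le\chi'\le1$ and $0\le\chi''\le2/M$. Since $D=\cA$ where $e>M/2$, \eqref{s3} and \eqref{flux} give
\begin{align*}
\frac d{dt}\int\chi(e)\cK
&=-\int\chi''\cA\cK e_x(e_x-a\theta^4v_x)+\int\chi'\cA\cK_xa\theta^4v_x\\
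&\qquad+\int\chi'\cK(\sigma u_x+\lambda f)\\
&\le CMD_0\int\left(\cK v_x^2+|\cK_xv_x|\right)+\int\cK(|\sigma u_x|+\lambda f).
\end{align*}
We used $-e_x(e_x-a\theta^4v_x)\le(a\theta^4v_x)^2/4$ and $\theta^4\le CM$. Integrate in time. By \eqref{A1}, which implies $\cK\le C(D_0\tau)^{-1/2}$, and by $\int e\,dx\le C$,
\[
\frac M4\le\frac C\ell+CM\left(Y^2\ell+Y\ell^{1/2}\right)+\iint\cK|\sigma u_x|+\lambda\iint\cK f.
\]
Moreover $\iint\cK^2\le C\ell/D_0\le C\Lambda M^{-1/4}$, while Lemma \ref{L3} and \eqref{L2e} give
\[
\|\sigma u_x\|_{L^2(Q_{t_0})}\le C\big(1+\|p\|_{L^4(Q_{t_0})}^2\big)\le CM.
\]
Consequently
\begin{equation}\label{key}
\frac M4\le\frac{CM}\Lambda+o(M)+\lambda\iint\cK f.
\end{equation}
For $\Lambda$ large this is a contradiction, once we show that $\iint\cK f=o(M)$.

In case (iii) we may assume $q\ge3$, since otherwise (i) holds. Then $D_0\ge1$. As $1/C\le\theta\le CM^{1/4}$ on $Q_{t_0}$, \eqref{A1} and \eqref{Jb} give $\iint\cK f\le CJ(CD_0)=o(M)$.

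In the other two cases, fix $L_1>L_I$. Note that $v^2D/d\le\kappa/(4ad\theta^3)$. Since $v$ is uniformly continuous, there are $\delta,r_0>0$ such that, for large $M$,
\[
\cA\le(1-\delta)L_1b_0\qquad\text{when }|x-x_0|\le r_0,\ \tau\le\tau_0.
\]
We use \eqref{A2} on this set. Outside it we use $\cK\le C/r_0$ and $\iint f\le1$. Together with \eqref{J0}, this yields
\[
\iint\cK f\le C+CD_0^{-1/2}J(L_1b_0),\qquad J(b_0)\le C\big(1+D_0^{-1/2}\big).
\]
In case (i), take $L_1=1$. Since $D_0\ge M^{-3/4}$, we obtain $\iint\cK f\le CM^{3/4}$.

In case (ii), $q=3$ and $D_0=1$. Choose $L_I<L_1<L_2$ with $s(1-1/L_2)<4$, and define $b_1>0$ by
\[
\frac1{L_1b_0}=\frac1{L_2b_0}+\Big(1-\frac1{L_2}\Big)\frac1{b_1}.
\]
Then $\Gamma_{L_1b_0}\le C\Gamma_{b_0}^{1/L_2}\Gamma_{b_1}^{1-1/L_2}$. By H\"older's inequality and \eqref{Jb},
\[
J(L_1b_0)\le CJ(b_0)^{1/L_2}J(b_1)^{1-1/L_2}\le CM^{s(1-1/L_2)/4}=o(M).\qedhere
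\]
\end{proof}

\begin{lemma}\label{L6}
The H\"older norms in Theorem \ref{thm1} are bounded on $Q_t$, uniformly in $t<T$.
\end{lemma}
\begin{proof}
Now $f$, $p$, $D$ and $1/D$ are bounded. Hence $\|v_x\|\le C$ and $w\in W^{2,1}_n(Q_T)$ for all finite $n$. In particular $u,v\in C^{\alpha,\alpha/2}$. The function $e$ solves
\[
e_t=(De_x-aD\theta^4v_x)_x+F,\qquad F=\sigma u_x+\lambda f\in L^n(Q_T),
\]
with zero flux at the ends, and $aD\theta^4v_x\in L^\infty(0,T;L^2)$. After even reflection, the De Giorgi--Nash estimate \cite[Ch.~III, Theorem 10.1]{LSU} shows that $e$ is H\"older continuous on $Q_T$. So is $D$.

The function $W=\int_0^xe\,dx'-x\int_0^1e\,dx'$ vanishes at the ends and solves
\[
W_t-DW_{xx}=-aD\theta^4v_x+\int_0^xF\,dx'-x\int_0^1F\,dx'.
\]
As $W_{xx}=e_x$, the $L^n$ estimate gives $\|\theta_x\|_{L^n(Q_t)}\le C_n(1+\|v_x\|_{L^n(Q_t)})$. Inserting this in \eqref{vx} and using Gronwall's inequality, we get $v_x,\theta_x\in L^n(Q_T)$ for all finite $n$.

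By \eqref{theta}, $\theta_t-D\theta_{xx}$ then lies in every $L^n(Q_T)$, so $\theta\in C^{1+\alpha,(1+\alpha)/2}$. Next \eqref{vx} gives $v_x\in C^{\alpha,\alpha/2}$. The function $z$ is H\"older continuous by the De Giorgi--Nash estimate. Schauder estimates, applied to $u$, twice to $z$, and then to $\theta$, finish the proof.
\end{proof}

By Lemmas \ref{L2} and \ref{L6}, the local theory continues the solution beyond $T$. This contradiction proves Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2}}

We translate the variables so that $x\in[-\frac12,\frac12]$ and the singularity is at the origin. Put
\[
\tau=-t,\qquad r=r(x,t)=(x^2+|t|)^{1/2},\qquad\Omega_\varrho=\{t\le0,\ 0<r<\varrho\}.
\]
Homogeneity always refers to the scaling $(x,t)\mapsto(kx,k^2t)$, and $*$ is convolution in space-time. Fix $v_*>0$ and let $d_*=d/v_*^2$. Let $\Theta(E)$ be the inverse of $\theta\mapsto e(v_*,\theta)$, and write $D(E)=D(v_*,E)$. Let $\mathcal C(E)$ be the $C^2$ norm of $\kappa$ on $[v_*/2,2v_*]\times[1,\Theta(E)]$.

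Let $E(x,t)$ be smooth on some $\Omega_\varrho$ and tend to infinity at the origin. Its heat source at the frozen volume $v_*$ is
\[
F=E_t-(D(E)E_x)_x.
\]
We call $E$ a \emph{profile} if, for each $\delta>0$ and all sufficiently small $r$,
\begin{equation}\label{P1}
\begin{gathered}
E+\mathcal C(E)+r|E_x|+r^2|E_{xx}|\le r^{-\delta},\\
r^\delta\le r^2E_t\le r^{-\delta},\qquad r^\delta\le r^2F\le r^{-\delta},
\end{gathered}
\end{equation}
and if, for all sufficiently small $\varrho$,
\begin{equation}\label{P2}
\Gamma_{d_*}*(F\one_{\Omega_\varrho})\le\lambda/4\qquad\text{on }\{t\le0\}.
\end{equation}
The last condition says that the source does not exhaust the reactant.

\begin{lemma}\label{transfer}
If a profile exists, then blow-up occurs as in Theorem \ref{thm2}. If moreover $3\log(1/r)\le\varepsilon\Theta(E)^s$ near the origin, for some $\varepsilon>0$ and $s\ge1$, one can take $\phi\le C\exp(\varepsilon\theta^s)$.
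\end{lemma}
\begin{proof}
We work on $Q=([-\frac12,\frac12]\times[-T,0])\setminus\{(0,0)\}$ with $T$ small. In Steps 1--4 the constants do not depend on $T$.

\emph{Step 1: the temperature.} Fix a cut-off $0\le\zeta(x)\le1$, equal to $1$ near $0$, with support so small that $\Theta(E)\ge2$ there for small $\tau$. Set
\[
\vartheta=\zeta\Theta(E)+2(1-\zeta),\qquad\theta=\vartheta+t/\sqrt T.
\]
Then $1\le\theta\le\vartheta$, $|\theta-\vartheta|\le r$, and $\theta_x=0$ at the ends. Note that $t/\sqrt T$ is bounded in $C^{1/2}[-T,0]$. For each $\delta>0$,
\[
\vartheta+r|\vartheta_x|+r^2(|\vartheta_t|+|\vartheta_{xx}|)\le C_\delta r^{-\delta}.
\]
From now on $F$ denotes the source of $e(v_*,\vartheta)$, which is unchanged near the origin. By \eqref{P1}, both $F$ and $\vartheta_t$ are at least $r^{-7/4}-C$ on $Q$.

\emph{Step 2: volume and velocity.} At $t=-T$ prescribe $v_0=v_*(1+x/2)+b\zeta(x)$, where $b$ ranges over a small fixed interval around $0$. The compatibility condition of order $k$ for $\sigma=-p_e$ prescribes $\partial_x^{2k+1}u_0(\pm\frac12)$ in terms of lower derivatives, and does not involve $b$. By Borel's lemma, all these conditions hold for some smooth $u_0$ of mean zero, bounded in $C^2$ uniformly in $T$. Solve \eqref{s1}--\eqref{s2} locally with these data, the stress boundary condition and the given $\theta$. Consider a time interval on which
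\begin{equation}\label{boot}
v_*/2\le v\le2v_*,\qquad v_*/4\le v_x\le v_*.
\end{equation}

There $p$ is bounded in every $L^n$, $n<\infty$, so \eqref{kin} bounds $v_t=u_x$ in $L^2$. With \eqref{boot}, this bounds $v$ in $C^{1/2,1/4}$. Apply the $L^8$ estimate to \eqref{w}, after extending its coefficient and right side to a time interval of unit length. It bounds $w$ in $C^{3/2,3/4}$ and $u$ in $C^{1/2,1/4}$. Since $|p|+|p_x|\le Cr^{-3/2}\le C\tau^{-3/4}$, formulas \eqref{logv} and \eqref{vx}, started at $-T$, give
\begin{equation}\label{close}
|v-v_0|+|v_x-v_{0x}|\le CT^{1/4}.
\end{equation}
For small $T$ the inequalities \eqref{boot} therefore remain strict.

On a set $\{t\le-\delta\}$ or $\{|x|\ge\delta\}$, Schauder estimates give $w$ two more derivatives than $v$. Formula \eqref{logv}, which is an ordinary differential equation for $\mu\log v-w$, returns them to $v$. Hence the solution exists, is smooth and satisfies \eqref{boot} on all of $Q$.

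On the part in $Q$ of a backward cylinder of radius $r/4$ about a point, $w$ differs from an affine function of $x$ by $O(r^{3/2})$, and the rescaled $C^{1/2,1/4}$ norm of $p$ is $O(r^{-1/2})$. The cylinder meets the ends only if $r\ge1/C$. The local Schauder estimate for \eqref{w} thus yields
\begin{equation}\label{ux}
|v_t|=|u_x|\le Cr^{-1/2}.
\end{equation}
So $v(0,t)$ converges as $t\uparrow0$, uniformly in $b$, and its limit is continuous in $b$. By \eqref{close} the limit is $v_*+b+O(T^{1/4})$. We choose $b$ so that it equals $v_*$. Then \eqref{boot} and \eqref{ux} give
\begin{equation}\label{vstar}
|v-v_*|\le Cr.
\end{equation}

\emph{Step 3: the source.} Define $f$ by \eqref{theta}. Replace $(v,\theta)$ by $(v_*,\vartheta)$ in the coefficients, and use \eqref{P1}, \eqref{boot}, \eqref{ux} and \eqref{vstar}. This gives
\begin{equation}\label{fF}
\lambda f=F+e_\theta T^{-1/2}+O(r^{-3/2}).
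\end{equation}
Since $F\ge r^{-7/4}-C$ and $e_\theta\ge C_v$, we have $f>0$ for small $T$. Likewise
\begin{equation}\label{jac}
\theta_t-\frac{|\theta_xv_t|}{v_x}\ge r^{-7/4}-Cr^{-13/8}+T^{-1/2}>0.
\end{equation}

\emph{Step 4: the reactant.} Solve $z_t=(dz_x/v^2)_x-f$ with Neumann conditions and a smooth datum $\frac12\le z_0\le1$, compatible to all orders. Then $z$ is smooth on $Q$ and $z\le1$. We claim that $z\ge1/8$.

Let $F_1=F\one_{\Omega_\varrho}$, with $\varrho$ small and fixed. Let $Z$ solve $Z_t=d_*Z_{xx}+F_1/\lambda$ with Neumann conditions and $Z(\cdot,-T)=0$. By the method of images and \eqref{P2},
\[
Z\le\frac14+C\iint_QF_1=\frac14+o(1)\qquad(T\to0).
\]
Also, at a point $X=(x,t)$,
\[
|Z_x(X)|\le C\iint_{\mathbb R^2}r(X-X')^{-2}r(X')^{-9/4}\,dX'\le Cr(X)^{-5/4}.
\]
The sum $y=z+Z$ satisfies
\[
y_t-\Big(\frac d{v^2}y_x\Big)_x=\frac{F_1}\lambda-f+\Big(\Big(d_*-\frac d{v^2}\Big)Z_x\Big)_x.
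\]
By \eqref{fF}, $|F_1/\lambda-f|\le C\tau^{-3/4}$. By \eqref{vstar}, $|(d_*-d/v^2)Z_x|\le C|x|^{-1/4}$, which lies in $L^2(-\frac12,\frac12)$. Testing with the kernel of Lemma \ref{LA2} for $\cA=d/v^2$, we obtain $y\ge\frac12-CT^{1/4}$. This proves the claim for small $T$, which we now fix.

\emph{Step 5: the rate.} By \eqref{jac}, the map $\Psi=(v,\theta):Q\to(0,\infty)^2$ has positive Jacobian. To see that it is injective, fix a value $v_1$ and let $X(t)$ minimize $|v(\cdot,t)-v_1|$. As $v_x>0$, this curve is unique, and $|X'|\le|v_t|/v_x$ almost everywhere. By \eqref{jac}, $\theta$ increases strictly along it. Every point where $v=v_1$ lies on the curve, so $\Psi$ is injective. It is also proper, because $\theta\to\infty$ at the origin.

Thus $\Psi(Q)$ is closed, and near each of its points $(f/z^m)\circ\Psi^{-1}$ has a smooth positive extension. A partition of unity gives a smooth $\phi\ge0$ on $(0,\infty)^2$ with $\phi(v,\theta)z^m=f$ on $Q$. Then $(v,u,\theta,z)$ is the required solution.

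Under the additional hypothesis, $f/z^m\le Cr^{-3}<C'\exp(\varepsilon\theta^s)$ on $Q$, since $|\theta^s-\vartheta^s|\le Cr\vartheta^{s-1}\le C$. The local extensions can be chosen to obey the same bound, and then so does $\phi$.
\end{proof}

It remains to construct profiles. Fix a smooth nondecreasing $g$ on $(-\infty,0]$, with $g=0$ for $t\le-1$ and $g>0$ for $t>-1$. For an even Schwartz function $\psi$, let $S$ be the bounded solution of
\[
S_t-S_{xx}=g(t)\psi(x)\quad(x\in\mathbb R,\ t\le0),\qquad S=0\quad(t\le-1).
\]
Define
\begin{gather*}
H^\psi(x,t)=\int_0^\infty\Big[S\Big(\frac x\ell,\frac t{\ell^2}\Big)-S(0,0)\one_{\ell>1}\Big]\frac{d\ell}\ell,\\
c_\nu(\psi)=\int_0^1\!\!\int_{\mathbb R}\Gamma_\nu(x,\tau)g(-\tau)\psi(x)\,dx\,d\tau.
\end{gather*}
Both are linear in $\psi$. Since $S$ is smooth and decays rapidly in $x$, $H^\psi$ is smooth on $\{t\le0,\ r>0\}$. It is even in $x$, and
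\begin{equation}\label{h}
h^\psi:=H^\psi_t-H^\psi_{xx}=\int_0^\infty g(t/\ell^2)\psi(x/\ell)\ell^{-3}\,d\ell.
\end{equation}
Replacing $x$ by $\ell x$ and setting $\tau=\ell^{-2}$, we find
\begin{equation}\label{cost}
\int_{\mathbb R}\Gamma_\nu(x,1)h^\psi(x,-1)\,dx=\tfrac12c_\nu(\psi).
\end{equation}
Call $\psi$ \emph{normalized} if $\psi\ge0$ and $S(0,0)=c_1(\psi)=1$. In that case $H^\psi+\log r$ is homogeneous of degree $0$, as one sees by rescaling $\ell$. Also $H^\psi_t>0$, because $S_t$ has the source $g'\psi\ge0$. If in addition $\psi(0)>0$, then $h^\psi>0$.

Now let $\psi_E$ be a smooth family of normalized functions, defined for large $E$, with $\psi_E(0)>0$. Let $N(E)$ be smooth, with $N'>0$ and $N\to\infty$. Put $\xi=x/\sqrt{D(E)}$ and
\[
H(x,t,E)=H^{\psi_E}(\xi,t),\qquad h=H_t-DH_{xx}=h^{\psi_E}(\xi,t),\qquad B=N'-H_E.
\]
With $\omega=1/N'$ we have
\begin{equation}\label{B}
\frac1B=\frac\omega{1-\omega H_E},\qquad\partial_E\frac1B=\frac{\omega'+\omega^2H_{EE}}{(1-\omega H_E)^2}.
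\end{equation}

\begin{lemma}\label{ansatz}
Suppose that, for all large $E$ and all $(x,t)$,
\begin{equation}\label{cond}
|H_E|\le N'/2,\qquad\left|\partial_E\left(DH_x^2/B\right)\right|\le h/2.
\end{equation}
Then $N(E)=H(x,t,E)$ defines, for small $r$, a smooth function $E(x,t)$ tending to infinity at the origin. It satisfies $0<F\le3h/N'$. It satisfies \eqref{P1} if, along $E=E(x,t)$, the quantities
\begin{equation}\label{list}
E,\quad\mathcal C(E),\quad D^{\pm1},\quad|D'|,\quad r|H_x|,\quad(r^2H_t)^{\pm1},\quad(r^2h)^{\pm1}
\end{equation}
and $(N')^{\pm1}$ are $O(r^{-\delta})$ for every $\delta>0$. It satisfies \eqref{P2} if
\begin{equation}\label{crit}
\lim_{r\to0}r^2F=0\qquad\text{and}\qquad\int^\infty c_{d_*/D(E)}(\psi_E)\,dE<\infty.
\end{equation}
\end{lemma}
\begin{proof}
The function $N-H$ has $E$-derivative $B\ge N'/2$, and for fixed $E$ it tends to $-\infty$ as $r\to0$. This gives the first claim. Implicit differentiation yields
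\[
E_t=\frac{H_t}B,\qquad E_x=\frac{H_x}B,\qquad F=\frac1B\left[h-\partial_E\left(\frac{DH_x^2}B\right)\right].
\]
Hence $h/(2B)\le F\le3h/(2B)$. Together with $DE_{xx}=E_t-F-D'E_x^2$, this proves the claims on $F$ and on \eqref{P1}.

Write $\Gamma=\Gamma_{d_*}$ and $F_1=F\one_{\Omega_\varrho}$. On a parabola $x=y\sqrt\tau$ we have $N(E)=H(y,-1,E)-\frac12\log\tau$. Thus $B\,dE=-d\tau/(2\tau)$ there, and $h=h(y,-1,E)/\tau$. Changing variables from $(x,\tau)$ to $(y,E)$ and using \eqref{cost}, we obtain
\[
(\Gamma*F_1)(0,0)\le\frac32\int_{\inf_{\Omega_\varrho}E}^\infty c_{d_*/D(E)}(\psi_E)\,dE.
\]
At any other point $X_1$,
\[
(\Gamma*F_1)(X_1)\le(\Gamma*F_1)(0,0)+\sup_{\Omega_\varrho}(r^2F)\iint\frac{(\Gamma(X_1-X)-\Gamma(-X))_+}{r(X)^2}\,dX.
\]
The last integral is scale invariant, so we may take $r(X_1)=1$. Its integrand is at most $Cr(X_1-X)^{-1}r(X)^{-2}$ for $r(X)\le4$, and at most $Cr(X)^{-4}$ otherwise. Since $\{r<\varrho\}$ has area $C\varrho^3$, the integral is bounded independently of $X_1$. Now \eqref{crit} gives \eqref{P2}.
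\end{proof}

\begin{lemma}\label{caseA}
In case (a), a profile exists.
\end{lemma}
\begin{proof}
The hypothesis says that $D(E)>d_*$ for large $E$. If $\nu<1$, then $\Gamma_\nu(x,\tau)/\Gamma_1(x,\tau)\to0$ as $|x|\to\infty$, uniformly for $\tau\le1$. So $c_\nu(\psi)$ is as small as we wish for a normalized $\psi$ supported far from the origin. This persists under convex combination with a small amount of a normalized Gaussian. A partition of unity in $E$ now gives a smooth family with $\psi_E(0)>0$ and $c_{d_*/D(E)}(\psi_E)\le E^{-2}$.

By homogeneity, there is a continuous nondecreasing $\Lambda(E)$ which bounds, for all $(x,t)$, the quantities \eqref{list} as well as $|H+\log r|$, $|H_E|$, $|H_{EE}|$ and $r|H_{xE}|$. Choose a smooth $\omega_1$ with $0<\omega_1(E)\le\exp(-E)\Lambda(E+1)^{-5}$, and let $\omega=\int_E^\infty\omega_1$. For large $E$,
\[
\omega+|\omega'|\le\Lambda(E+1)^{-5}.
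\]
Let $N$ be a primitive of $1/\omega$. By \eqref{B}, $|\partial_E(DH_x^2/B)|\le C\Lambda^{-2}r^{-2}$, whereas $h\ge\Lambda^{-1}r^{-2}$. Thus \eqref{cond} holds.

Along $E(x,t)$, for small $r$, we have $\Lambda^5\le N\le\log(1/r)+\Lambda$. Hence $\Lambda\le\log(1/r)$ and $N\le2\log(1/r)$. Furthermore $d(\log N')/dN=-\omega'\to0$, so $\log N'=o(N)$. This gives \eqref{P1}. Finally $r^2F\le3\omega\Lambda\to0$, so \eqref{crit} holds.
\end{proof}

In cases (b) and (c), $\mathcal C(E)$ grows at most polynomially, and
\begin{equation}\label{symbol}
D(E)\sim D_\infty E^\gamma,\qquad E|D'|+E^2|D''|\le CD,\qquad\gamma=(q-3)/4,
\end{equation}
with $D_\infty>0$. In case (b), $D_\infty=Ld_*$.

\begin{lemma}\label{caseB}
In case (b), there is a profile with $\log(1/r)=o(\Theta(E)^s)$.
\end{lemma}
\begin{proof}
Since $s/4>L/(L-1)$, we can choose $L_1\in(1,L)$, $k>0$ and $n$ such that
\[
k+1<kL_1<n<s/4.
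\]
Let $0\le\chi\le1$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Take
\[
N=E^n,\qquad\psi_E(x)=\epsilon(E)\exp(L_1x^2/4)\,\chi(x^2-c^2),\qquad c^2=4k\log E,
\]
where $\epsilon(E)$ normalizes $\psi_E$. In this proof, $\lesssim$ means inequality up to a factor $E^{o(1)}$, uniformly in $(x,t)$. We have
\begin{equation}\label{eps}
1/\epsilon(E)=E^{k(L_1-1)+o(1)}.
\end{equation}
The upper bound follows from $\Gamma_1(x,\tau)\le\tau^{-1/2}\exp(-x^2/4)$ for $\tau\le1$. For the lower bound, restrict the integral defining $c_1$ to $c-1<x<c$ and $1-2\delta<\tau<1-\delta$, with $\delta$ arbitrarily small. The upper bound also applies to $(E\partial_E)^j(1/\epsilon)$ for $j\le2$.

Let $\tilde\psi=\partial_x^i(E\partial_E)^j\psi_E$ with $i,j\le2$, and let $\tilde S$ be the corresponding derivative of $S$. By \eqref{eps}, $|\tilde\psi|\lesssim\exp(x^2/4)\lesssim E^k$ on its support, which lies in $x^2\le c^2+1$. For $-1\le t'<t<0$, the Cauchy--Schwarz inequality gives
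\[
y^2\le\frac{(x-y)^2}{t-t'}+\frac{x^2}\tau.
\]
Duhamel's formula therefore yields
\[
|\tilde S|\lesssim W:=\min\{E^k,\exp(x^2/(4\tau))\}.
\]
It also yields $|\tilde S|\lesssim\exp(-x^2/32)$ for $|x|\ge4c$. The equation for $S$ gives the same bounds for $(E\partial_E)^jS_t$.

Insert these bounds in the integral defining $H^{\psi_E}$, noting that $W$ is homogeneous of degree $0$. For $\ell<r/(5c)$ use the Gaussian decay, and for larger $\ell$ use $W$. When there is no derivative in $(x,t)$, scale to $r=1$ and use the mean value theorem for $\ell>1$. With \eqref{symbol}, we obtain
\begin{gather*}
|H_x|+E|H_{xE}|\lesssim W(\xi,t)/r,\\
|H+\log r|+E|H_E|+E^2|H_{EE}|+r^2(H_t+h)\lesssim E^k.
\end{gather*}

For a lower bound on $h$, restrict \eqref{h} to $\ell_0\le\ell\le L_1^{1/4}\ell_0$, where $\ell_0=\max\{L_1^{1/4}\sqrt\tau,|\xi|/c\}$. There $g(t/\ell^2)\ge g(-L_1^{-1/2})>0$ and $\psi_E(\xi/\ell)\ge\epsilon W(\xi,t)$. Hence
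\[
r^2h\ge\epsilon W(\xi,t)/C.
\]
Also $r^2H_t\ge\epsilon/C$, since $\psi_E/\epsilon$ dominates a fixed bump function. By \eqref{B} and \eqref{eps},
\[
|\partial_E(DH_x^2/B)|\lesssim E^{-n}W(\xi,t)^2r^{-2}\lesssim E^{kL_1-n}h.
\]
As also $|H_E|/N'\lesssim E^{k-n}$, \eqref{cond} holds.

Along $E(x,t)$ we have $\log(1/r)\sim E^n=o(\Theta(E)^s)$. The quantities \eqref{list} and $(N')^{\pm1}$ are bounded by powers of $E$, so \eqref{P1} holds. Next, $r^2F\lesssim E^{k+1-n}\to0$. Finally $c_{d_*/D(E)}(\psi_E)\le C\epsilon(E)$, because $D/d_*\to L>L_1$. This is integrable, as $k(L_1-1)>1$. Thus \eqref{crit} holds.
\end{proof}

\begin{lemma}\label{caseC}
In case (c), there is $\eta>0$, depending only on $\lambda$, such that every $v_*>0$ admits a profile with $E\sim\eta\log(1/r)$.
\end{lemma}
\begin{proof}
Fix normalized functions $\psi_0,\psi_1,\psi_2$, where $\psi_0=0$ on $[-1,1]$, $\psi_1$ is a multiple of $x^2\exp(-x^2)$, and $\psi_2$ is a multiple of $\exp(-x^2)$. Let $C_0$ denote constants depending only on these functions and on $g$. Take
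\begin{gather*}
N=E/\eta,\qquad\psi_E=(1-\epsilon_1-\epsilon_2)\psi_0+\epsilon_1\psi_1+\epsilon_2\psi_2,\\
\epsilon_1=E^{-1}\log E,\qquad\epsilon_2=E^{-2}.
\end{gather*}
Put $\bar r=r(\xi,t)$. By \eqref{h} and homogeneity, $H_t$ and $h^{\psi_2}(\xi,t)$ are comparable to $\bar r^{-2}$, and $h^{\psi_1}(\xi,t)$ is comparable to $\xi^2\bar r^{-4}$. Also $h^{\psi_0}(\xi,t)\le C_0\xi^2\bar r^{-4}\one_{\xi^2\ge\tau}$. By \eqref{symbol} and evenness in $\xi$,
\[
|H_E|+|H_{EE}|\le C/E,\qquad DH_x^2+E|\partial_E(DH_x^2)|\le C\xi^2\bar r^{-4}.
\]
Therefore $|\partial_E(DH_x^2/B)|\le CE^{-1}\xi^2\bar r^{-4}\le Ch/\log E$, and \eqref{cond} holds. Along $E(x,t)$ we have $E/\eta=\log(1/\bar r)+O(1)$ and $rD^{-1/2}\le\bar r\le r$. Hence $E\sim\eta\log(1/r)$, and \eqref{P1} follows as before.

We check \eqref{P2} directly. Let $\gamma_1=\min\{1,\gamma/4\}$. Distinguishing whether or not $\xi^2\ge\tau D^{-1/2}$, we find $F\le3\eta h\le F_2+F_3$, where
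\[
F_2=C_0\eta\,\xi^2\bar r^{-4}\one_{\tau\le x^2D^{-1/2}},\qquad F_3=C\bar r^{-2}E^{-1-\gamma_1}.
\]
Since $\bar r\ge\sqrt\tau$, we have $F_3\le C\tau^{-1}|\log\tau|^{-1-\gamma_1}$ for small $r$. This is integrable in $\tau$, so the contribution of $F_3$ to \eqref{P2} tends to $0$ with $\varrho$.

On the support of $F_2$ we have $\tau\le x^2$. There
\[
\xi^2\sim\varsigma(x):=\frac{x^2}{D_\infty(\eta\log(1/|x|))^\gamma},\qquad\tau\le Cx^2\big|\log|x|\big|^{-\gamma/2}.
\]
For small $\varrho$, therefore, $F_2\le C_0\eta\,\varsigma(x)/(\varsigma(x)+\tau)^2$. The integral of this bound over $\tau>0$ is $C_0\eta$.

Evaluate the convolution at $(x_1,t_1)$, $t_1\le0$. Where $|x_1|/2\le|x|\le2|x_1|$, the ratio $\varsigma(x)/\varsigma(x_1)$ lies in $[1/5,5]$. Since $\int\Gamma_{d_*}dx=1$, this region contributes at most $C_0\eta$. Elsewhere $|x-x_1|\ge|x|/2$ and $t_1-t\le\tau$. So on the support of $F_2$, for $j$ large,
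\[
\Gamma_{d_*}(x_1-x,t_1-t)\le\frac{C_j}{|x|}\Big(\frac\tau{x^2}\Big)^j\le\frac C{|x|\log^2|x|}.
\]
This is integrable in $x$, so the remaining contribution tends to $0$ with $\varrho$. The convolution is thus at most $C_0\eta+o(1)$, and we take $\eta=\lambda/(8C_0)$.
\end{proof}

Parts (a) and (b) of Theorem \ref{thm2} follow from Lemmas \ref{transfer}, \ref{caseA} and \ref{caseB}. In Lemma \ref{caseC}, $\log(1/r)\sim av_*\Theta(E)^4/\eta$. Choosing $v_*<\varepsilon\eta/(3a)$ and applying Lemma \ref{transfer} with $s=4$ proves (c).

\section*{Appendix}
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{lemma}{0}
\renewcommand{\thesection}{\Alph{section}}

The first lemma and its proof come from the Appendix of \cite{QY}.

\begin{lemma}\label{LA1}
In the setting of Section 3, $\int_0^1v\,dx\le C$ also when $p_e\le0$.
\end{lemma}
\begin{proof}
By \eqref{energy}, $\int(u^2+e)\le C+C\int v$. Equations \eqref{s1} and \eqref{w} give
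\[
\frac d{dt}\int v(\mu-w)=\int(u^2+pv-Pv)\le C+C\int v.
\]
Since $v=v_0+\partial_x\int_0^tu\,dt'$, integration by parts gives
\[
\Big|\int vw\Big|\le C\|u\|+\|u\|\int_0^t\|u\|\,dt'\le\frac\mu2\int v+C+C\iint_{Q_t}v.
\]
Gronwall's inequality finishes the proof.
\end{proof}

The second lemma combines Aronson's estimate \cite{A} with the weight method of Davies \cite{Da}.

\begin{lemma}\label{LA2}
Let $\cA$ be Lipschitz on $[0,1]\times[t_0-\tau_0,t_0]$, with $D_0/k\le\cA\le kD_0$ and $D_0\tau_0\le1$. Let $\cK\ge0$ solve $\cK_t+(\cA\cK_x)_x=0$ with Neumann conditions and $\cK(\cdot,t_0)=\delta_{x_0}$. Put $\tau=t_0-t$. Then $\int_0^1\cK\,dx=1$ and, with $C=C(k)$,
\begin{equation}\label{A1}
\cK\le C\Gamma_{CD_0}(x-x_0,\tau),\qquad D_0\int_0^{\tau_0}\|\cK_x\|\,d\tau\le C(D_0\tau_0)^{1/4}.
\end{equation}
If $\cA\le(1-\delta)b$ for $|x-x_0|\le r_0$, where $b,\delta>0$, then on this set
\begin{equation}\label{A2}
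\cK\le C(k,\delta)(b/D_0)^{1/2}\Gamma_b(x-x_0,\tau).
\end{equation}
\end{lemma}
\begin{proof}
On the line, the first bound in \eqref{A1} is Aronson's estimate, after rescaling time by $D_0$. Extend $\cA$ evenly and periodically, and sum over the images of $x_0$. Each image is at distance at least $|x-x_0|$ from $x$, and $D_0\tau\le1$, so the bound persists.

Since $\frac d{d\tau}\|\cK\|^2=-2\int\cA\cK_x^2$, we have $D_0\int_{h/2}^h\|\cK_x\|^2d\tau\le C(D_0h)^{-1/2}$. Thus $D_0\int_{h/2}^h\|\cK_x\|\,d\tau\le C(D_0h)^{1/4}$. Summing over $h=2^{-j}\tau_0$ gives the second bound.

Let $\eta=\exp(\omega\min\{|x-x_0|,r_0\})$ with $\omega\ge0$. Then
\[
\frac d{d\tau}\|\eta\cK\|^2\le2\int\cA\eta_x^2\cK^2\le2(1-\delta)b\omega^2\|\eta\cK\|^2.
\]
Use this on $[\epsilon\tau,(1-\epsilon)\tau]$. On the two end intervals, the Gaussian bound shows that the evolution, weighted by $\eta$, maps $L^1$ to $L^2$ and $L^2$ to $L^\infty$ with norm at most $C(\epsilon D_0\tau)^{-1/4}\exp(C\epsilon D_0\omega^2\tau)$. Since $D_0\le kb$, a small $\epsilon=\epsilon(k,\delta)$ gives
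\[
\eta\cK\le C(k,\delta)(D_0\tau)^{-1/2}\exp(b\omega^2\tau).
\]
At a given point, the choice $\omega=|x-x_0|/(2b\tau)$ proves \eqref{A2}.
\end{proof}

\end{document}
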